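# A phase transition for colliding bullets with continuous speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gun fires one bullet per second with i.i.d. speeds, and bullets annihilate when they meet. For uniform speeds, it is conjectured that the critical speed for survival of the first bullet satisfies $0<s_c<1$. We prove that $s_c>0$. We also prove the full phase transition for a class of continuous laws, including Beta$(k,k)$ speeds with $k$ large and, in the equivalent language of ballistic annihilation, Gaussian velocities. The proof rests on a kinetic description of the particle system whose kernel factorizes exactly. The inequality $s_c<1$ for uniform speeds is not proved.

## 1. Introduction

Bullets are fired from the origin at times $0,1,2,\dots$ with i.i.d. positive speeds. Two bullets that meet both disappear. Let $s_c$ be the infimum of the speeds with which the first bullet survives forever with positive probability. The *bullet problem*, attributed to D. Wilson, is the conjecture that $0<s_c<1$ for speeds uniform on $(0,1)$; see [D, ST, M]. Simulations suggest $s_c\approx0.75$ [M].

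Exchanging space and time turns a bullet of speed $s$ into a particle of velocity $1/s$. This gives *one-sided ballistic annihilation*: particles start at $0,1,2,\dots$ with i.i.d. velocities of law $\nu$ and annihilate on contact. Let $\theta(v)$ be the probability that particle $0$ survives when its velocity is set to $v$. The function $\theta$ is nonincreasing, and the model is invariant under increasing affine maps of the velocities.

For statements about the infinite system we assume

**(W)** the support of $\nu$ is bounded below, or $\int|v|\,d\nu<\infty$.

Under (W), in the system restricted to $\{0,\dots,n\}$, each trajectory up to a fixed time $t$ is eventually independent of $n$. This defines the infinite system. Indeed, if all velocities are at least $-a$, the region $x+at<n$ is unaffected by particles of index at least $n$. If the mean is finite, then with positive probability no free trajectory from $\{i\le k\}$ meets one from $\{i>k\}$ by time $t$, and by ergodicity this happens for infinitely many $k$.

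### Previous results

- Dygert, Kinzel, Junge, Raymond, Slivken and Zhu [D] proved a phase transition for speeds uniform on a finite set.
- Haslegrave, Sidoravicius and Tournier [HST] determined the transition for three symmetric velocities.
- For symmetric bounded velocity laws with Poisson spacings, Sidoravicius and Tournier [ST] proved $\theta(v)=0$ for $v>0$ and left survival open. Their result does not cover uniform bullets, whose velocity law is neither symmetric nor bounded.
- Broutin and Marckert [BM] found the law of the number of survivors among $n$ bullets, for every atomless speed law.
- Meisel [M] characterized $s_c$ pathwise and proved continuity properties of the survival probability. For uniform speeds his bounds give $0\le s_c\le1$.

To my knowledge, neither strict inequality was known for uniform speeds. Nor was there an atomless law for which the first particle was known to survive with positive probability.

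### New results

A density is *unimodal* if it is nondecreasing to the left of some point, called the mode, and nonincreasing to its right. No symmetry is assumed.

**Theorem 1.** *There is an absolute constant $\delta>0$ with the following property. Let $\nu$ have a unimodal density and satisfy*
$$\int_{|v|>1}|v|^{2/3}\,\nu(dv)\le\delta. \tag{1}$$

*(a) In the system of $n$ particles, the expected number of survivors with $|v|>3$ is at most $1$, for every $n$.*

*(b) If (W) holds, then $\theta(-3)\ge 1/e$ and $\theta(3)=0$.*

Any law with a finite moment of order $2/3$ satisfies (1) after rescaling. We deduce the following.

**Corollary 2.**

*(a) For bullets with uniform speeds, $s_c>0$. The same holds for every log-concave speed density.*

*(b) For Beta$(k,k)$ speeds, $s_c\to1/2$ as $k\to\infty$. In particular $0<s_c<1$ for all large $k$. The same holds for $N(1/2,1/k)$ speeds conditioned to lie in $(0,1)$.*

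*(c) Let $\nu$ have a unimodal density, finite mean and support $\mathbb R$, for example any Gaussian law. Then there is $v_c\in\mathbb R$ such that $\theta(v)>0$ for $v<v_c$ and $\theta(v)=0$ for $v>v_c$.*

The constant $\delta$ produced by the proof is extremely small. The theorem therefore does not give $s_c<1$ for uniform speeds, and that half of the original conjecture remains open.

### Method

The starting point is the idea in Rezakhanlou's kinetic description of shocks [R], which builds on [MS, KR]. The law of a one-dimensional system of colliding particles is written as a product of nearest-neighbour kernels, and the kernel obeys a closed collision equation. For ballistic annihilation, such a closure was found in the physics literature by Piasecki [P]. Here the kernel is $G_t(v,u)$, and the collision equation is used in the integrated form (4).

The new structural fact is that $G_t$ has rank one on $\{v\le u\}$. We prove this by a factorization in the spirit of Wiener–Hopf and Spitzer [S]. It turns a block of particles that annihilates completely into a Poisson collection of pieces, which we call cycles.

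We then bound the total weight of blocks that avoid a fast test particle. In terms of a length scale $\rho$, the free choice of cycles contributes a factor of about $\rho^{1/2}$. Avoiding the test particle costs a factor of about $\rho^{-0.503}$ or less, so the total weight is finite.

## 2. Factorization

In Sections 2 and 3, $\nu$ is any law with a density.

A *word* is a sequence $w=(w_1,\dots,w_n)$ of velocities, of length $|w|=n\ge0$. It describes the system in which particle $i$ starts at $i$ with velocity $w_i$. Its *trace* is the union of the space-time trajectories.

Fix $z\in(0,1)$ and let $m=\sum_n z^n\nu^{\otimes n}$, a finite measure on words. We ignore null sets. In particular, velocities are distinct and so are collision times. All maps below only rearrange letters, so they preserve measure whenever they are injective. To *sample* from a set of words means to use the normalized restriction of $m$.

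We use three elementary facts.

- Two colliding pairs are either nested or side by side.
- A union of colliding pairs and survivors moves in the same way if all other particles are deleted.
- Subsystems with disjoint traces do not affect each other.

*Reflection* reverses a word and negates its letters. It replaces $\nu$ by its mirror image.

A word is *vanishing* if all its particles are annihilated. Its *height* $h(w)$ is the time of its last collision, with $h(\varnothing)=0$. Let $L(k,v)=\{(k+vt,t):t\ge0\}$. For $t\in[0,\infty]$ define:

- $\mathcal E_t$: the empty word and the vanishing words of height less than $t$;
- $\mathcal B_t(v)$: the words in $\mathcal E_t$ whose trace avoids $L(0,v)$;
- $\mathcal A_t(u)$: the words $w\in\mathcal E_t$ whose trace avoids $L(|w|+1,u)$;
- $\mathcal G_t(v,u)=\mathcal B_t(v)\cap\mathcal A_t(u)$.

Their $m$-masses are $E_t$, $B_t(v)$, $A_t(u)$ and $G_t(v,u)$. We omit the subscript when $t=\infty$. The set $\mathcal A_t(u)$ increases with $u$, and $\mathcal B_t(v)$ decreases with $v$.

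**Lemma 3.** *For each $v$ there is a set $\mathcal P(v)\subset\mathcal E$ with the following properties, where $\mathcal P_t(v)=\mathcal P(v)\cap\mathcal E_t$.*

*(a) Concatenation is a bijection $\mathcal P_t(v)\times\mathcal B_t(v)\to\mathcal E_t$, and the two factors do not interact.*

*(b) For $u\ge v$ it restricts to a bijection $\mathcal P_t(v)\times\mathcal G_t(v,u)\to\mathcal A_t(u)$.*

*(c) If $u<v$, $\pi\in\mathcal P_t(v)$, $w\in\mathcal G_t(v,u)$ and $(v-u)t\le|w|+1$, then $\pi w\in\mathcal A_t(u)$.*

*Proof.* Subtracting $v$ from all velocities, we may take $v=0$. In a vanishing word of length $n$, call $k\in\{0,\dots,n\}$ a *break* if no particle of index $\le k$ collides with one of index $>k$. Call a break *good* if the particles of index $>k$ stay in $\{x>k\}$. The break $n$ is always good. Let $\mathcal P(0)$ be the set of vanishing words with no other good break.

We claim that the trace of a word in $\mathcal P(0)$ of length $n$ lies in $\{x\le n\}$. Each outermost pair spans a triangle containing the trajectories of all pairs nested in it. If the claim fails, some outermost pair $(j+1,k)$ collides at a position greater than $n$. Then $j<n$ is a break, and this pair's triangle lies in $\{x>j\}$.

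Consider a later outermost pair, with left particle $i\in(k,n]$. It cannot collide at a position $\le j$. If it did, particle $i$ would travel left past position $k$ while particle $k$ travels right past position $i$, and their trajectories would cross. Hence $j$ is good, a contradiction.

Let $\pi\in\mathcal P(0)$ have length $k$, and let $w\in\mathcal B(0)$. In $\pi w$, their traces lie in $\{x\le k\}$ and $\{x>k\}$, so they do not interact. A break $j<k$ is good for $\pi w$ exactly when it is good for $\pi$. Thus $k$ is the smallest good break of $\pi w$. Conversely, cutting any vanishing word at its smallest good break gives such a pair. This proves (a).

For (b) and (c), the trace of $\pi$ lies weakly to the left of $L(k,v)$. In both cases this line is strictly to the left of $L(k+|w|+1,u)$ before time $t$. So $\pi w$ avoids the latter line exactly when its second factor does. ∎

Write $P_t(v)=m(\mathcal P_t(v))$. The lemma gives
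$$P_t(v)=\frac{E_t}{B_t(v)},\qquad G_t(v,u)=\frac{A_t(u)}{P_t(v)}=\frac{B_t(v)A_t(u)}{E_t}\quad(v\le u). \tag{2}$$

Let $S_t$ be the length of a word sampled from $\mathcal E_t$. The lemma and its reflection also give:

**(D)** The length of a word sampled from $\mathcal A_t(u)$, or from $\mathcal G_t(v,u)$ with $v\le u$, is stochastically at most $S_t$.

Define the measure $\Lambda_t(dv)=zG_t(v,v)\,\nu(dv)$, and let $|\Lambda_t|$ be its total mass.

**Proposition 4.** *Under the probability measure $(1-z)m$, the velocities of the survivors form a Poisson process of intensity $\Lambda$. Moreover,*
$$E=(1-z^2)^{-1/2},\qquad|\Lambda|=\sum_{n\text{ odd}}\frac{z^n}{n}.$$
*If $\theta_n(v)$ is the probability that a word of length $n$ avoids $L(0,v)$, then*
$$\sum_{n\ge0}\theta_n(v)z^n=B(v)\,e^{\Lambda((v,\infty))}=\frac{e^{-\Lambda((-\infty,v))}}{(1-z)P(v)}. \tag{3}$$

*Proof.* The survivors have increasing velocities $v_1<\dots<v_k$. They are separated by vanishing words that avoid their lines. By (2), the mass of these configurations is
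$$z^kA(v_1)G(v_1,v_2)\cdots G(v_{k-1},v_k)B(v_k)\prod_i\nu(dv_i)=E\prod_i\Lambda(dv_i).$$
This is the Poisson law, and summing over $k$ gives $Ee^{|\Lambda|}=1/(1-z)$.

As power series in $z$, $E$ is even and $|\Lambda|$ is odd. Hence also $Ee^{-|\Lambda|}=1/(1+z)$. The two identities determine $E$ and $|\Lambda|$.

For (3), require $v_1>v$ and replace $A(v_1)$ by $G(v,v_1)$. The term $k=0$ is then $B(v)$. ∎

In particular, the number of survivors among $n$ particles is distributed as the number of odd cycles of a uniform permutation. This recovers the Broutin–Marckert law in our setting.

## 3. Cycles

An *arch* is a word $(p,\tau,q)$ with $p>q$ and $\tau\in\mathcal G(p,q)$. These are the words whose first and last particles annihilate each other. An arch has *base* $r=|\tau|+1$ and height $T=r/(p-q)$, and necessarily $\tau\in\mathcal G_T(p,q)$.

Splitting at the last collision, every nonempty vanishing word is uniquely of the form
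$$w=w'\,(p,\tau,q)\,w'',\qquad w'\in\mathcal A_T(p),\quad w''\in\mathcal B_T(q), \tag{4}$$
where the arch has height $T=h(w)$. Conversely, every such word vanishes and has this arch as its last collision.

A *cycle* is a word $\omega=\gamma\,(p,\tau,q)$, where $(p,\tau,q)$ is an arch of height $T$ and $\gamma\in\mathcal G_T(q,p)$. We regard $p,q,r,T$ and the length $\ell=|\gamma|+r+1$ as functions of $\omega$.

Let $\Pi$ be the restriction of $m$ to cycles. Let $\Pi_t$ be its restriction to $\{T<t\}$, and let $M_t$ be the total mass of $\Pi_t$. We write $\Pi[\psi;\,U]=\int_U\psi\,d\Pi$. The law of $T$ under $\Pi$ has no atoms. Under reflection of $\nu$, the law of $(p,q,r,T,\ell)$ becomes that of $(-q,-p,r,T,\ell)$.

In (4), use Lemma 3(b) to write $w'=\pi\gamma$ with $\pi\in\mathcal P_T(q)$ and $\gamma\in\mathcal G_T(q,p)$. Put
$$\omega=\gamma\,(p,\tau,q),\qquad w^-=\pi w''.$$
By Lemma 3(a), $w\mapsto(\omega,w^-)$ is a bijection onto the pairs consisting of a cycle $\omega$ and a word $w^-\in\mathcal E_{T(\omega)}$. Iterating identifies $\mathcal E_t$ with the finite sets of cycles of distinct heights less than $t$.

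**Lemma 5.**

*(a) $S_t$ is distributed as the sum of $\ell$ over a Poisson process of intensity $\Pi_t$. Also $\Pi(\ell=n)=z^n/n$ for even $n\ge2$, and $\ell$ is always even.*

*(b) $P_t(v)\le\exp\Pi_t(q<v)$.*

*(c) For $s\le t$, $\;G_t(v,v)\ge G_s(v,v)\exp\Pi(q<v<p,\ s\le T<t)$.*

*Proof.* (a) The identification above gives the Poisson description and $E_t=e^{M_t}$. Now compare coefficients in $M_\infty=-\frac12\log(1-z^2)$.

(b) Suppose $w^-\in\mathcal B(v)$ and $q\ge v$. Then $\pi$ avoids $L(0,v)$. The word $\gamma$ stays to the right of $L(|\pi|,q)$, and the rest of $w$ stays weakly to the right of the particle $p$. Hence $w\in\mathcal B(v)$.

By induction, $\mathcal B_t(v)$ contains every word of $\mathcal E_t$ all of whose cycles have $q\ge v$. So $B_t(v)\ge\exp\Pi_t(q\ge v)$, and (2) gives the claim.

(c) A word of the form (4) with $q<v<p$, $w'\in\mathcal G_T(v,p)$ and $w''\in\mathcal G_T(q,v)$ belongs to $\mathcal G(v,v)$. By (2), $G_T(v,p)G_T(q,v)=G_T(v,v)G_T(q,p)$. Therefore
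$$G_t(v,v)\ge G_s(v,v)+\Pi[G_T(v,v);\ q<v<p,\ s\le T<t].$$
Iterating this inequality proves (c). ∎

When $q$ is very negative we need a second decomposition. In (4), write $w'=\pi'\gamma'$ with $\pi'\in\mathcal P_T(p)$ and $\gamma'\in\mathcal G_T(p,p)$, and put
$$w^*=\pi'\tau.$$

**Lemma 6.** *Let $w$ be as in (4).*

*(a) If $w\in\mathcal A(v)$, then $w''\in\mathcal A_T(v)$. If moreover $q>v$, then $w^-\in\mathcal A_T(v)$ and $(q-v)T\le|w^-|+1$.*

*(b) We have $w^*\in\mathcal A_T(q)$ and $r=(p-q)T\le|w^*|+1$. The triple $(w^*,p,q)$ determines $T$, and $(w^*,p,q,\gamma',w'')$ determines $w$.*

*Proof.* (a) The first assertion is clear. The particle $q$ does not reach $L(|w|+1,v)$ by time $T$, so $(q-v)T\le|w''|+1$. Apply Lemma 3(c) to $\pi w''$.

(b) Apply Lemma 3(c) to $\pi'\tau$. Given $p$, Lemma 3(a) recovers $\pi'$ and $\tau$ from $w^*$. ∎

A cycle is a word of the form (4) with $w''=\varnothing$. Integrating out $\gamma'$ in Lemma 6(b) gives, for every $\psi\ge0$,
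$$\Pi_t[\psi(p,q,\omega^*)]\le\int z\,\nu(dq)\int\Lambda_t(dp)\int_{\mathcal A_t(q)}\psi(p,q,w)\,m(dw). \tag{5}$$

## 4. Growth of cycle lengths

From now on $\nu$ has a unimodal density $f$ and satisfies (1) for some $\delta\le1/4$. The letters $c,C$ denote positive absolute constants. They do not depend on $\nu$, $\delta$, $z$ or $t$. Set
$$\sigma=0.999,\qquad\varepsilon=10^{-5},\qquad\langle x\rangle=\max(1,1/|x|).$$

Some point of $[-1,1]$ has $f\ge1/3$. For $v\le-2$, unimodality then gives $f\ge\min(f(v),1/3)$ almost everywhere on $[-2,-1]$. By (1), $f(v)\le\delta$. Consequently
$$\sup_x\int_{q\le-2}\langle q-x\rangle^{0.9995}\,\nu(dq)\le C\delta. \tag{6}$$

Let $\eta(t)=(\log(e+t))^{-1/10}$ and $D(t)=t\,\eta(t)$. The function $D$ is an increasing bijection of $[0,\infty)$. Define
$$\rho_t=\Big(1+(\varepsilon D(t))^{3/2}+\Pi_t[\ell^{3/2}]\Big)^{2/3},\qquad g_t=\log\rho_t,\qquad J_t=\tfrac23\,\Pi_t[(\ell/\rho_T)^{3/2}].$$
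The function $g$ increases continuously and strictly from $0$ to $\infty$. The quantity $J_t$ is the part of this increase that is due to cycles.

**Lemma 7.** *For all finite $t$:*

*(a) $M_t\le g_t/2+3/2$;*

*(b) $\mathbb E S_t^{3/2}\le1.484\,\rho_t^{3/2}$;*

*(c) $|\Lambda_t|\le g_t+4$.*

*Proof.* (a) By Lemma 5(a), the cycles with $\ell\le\rho_t$ have mass at most $(1+g_t)/2$. The others have $\Pi_t$-mass at most $\Pi_t[\ell^{3/2}]/\rho_t^{3/2}\le1$.

(b) Let $\mu(n)=n\,\Pi_t(\ell=n)$. This measure has total mass $a=\mathbb ES_t$, and $\mu([0,x])\le x/2$ by Lemma 5(a). The Mecke formula for Poisson processes and Jensen's inequality give
$$\mathbb ES_t^{3/2}=\sum_n\mu(n)\,\mathbb E(n+S_t)^{1/2}\le\sum_n\mu(n)(n+a)^{1/2}.$$
Let $\kappa=(3^{3/2}-1)/2^{3/2}$, so that $1<\kappa<1.484$. The function $\zeta(x)=(x+a)^{1/2}-\kappa x^{1/2}$ is decreasing. Hence
$$\sum_n\mu(n)\zeta(n)\le\frac12\int_0^{2a}\zeta(x)\,dx=0.$$
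It follows that $\mathbb ES_t^{3/2}\le\kappa\,\Pi_t[\ell^{3/2}]\le\kappa\rho_t^{3/2}$.

(c) By (D), (b) and Markov's inequality, at least half the mass of $\mathcal G_t(v,v)$ lies on words of length at most $3\rho_t$. By Proposition 4, the coefficient of $z^n$ in $|\Lambda_t|$ is at most $1/n$. Therefore
$$|\Lambda_t|\le2\sum_{n\le4\rho_t,\ n\text{ odd}}\frac1n\le g_t+4.\qquad∎$$

The strict inequality $\kappa<3/2$ supplies the margin used in the rest of the proof.

Call a cycle *exceptional* if $\max(|p|,|q|)>3$, and put
$$X_t=\Pi_t[1+(r/\rho_T)^{3/2};\ \text{exceptional}].$$
This function is continuous and nondecreasing, and $X_0=0$. Call a finite time $t$ *admissible* if $X_t\le1/2$. Reflection does not change $\rho$ or $X$. We will eventually show that all finite times are admissible.

**Lemma 8.** *If $t$ is admissible, then $J_t\le0.496\,g_t+C$.*

*Proof. Step 1: few cycles straddle a given interval.* Divide $[-3,3]$ into $n$ equal cells. Let $I=[v_1,v_2]$ be a cell whose interior does not contain the mode. We claim that
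$$\Pi_t\big(I\subset(q,p)\big)\le1+\log^+(2en|\Lambda_t|^2). \tag{7}$$

By reflection we may assume that $I$ lies to the left of the mode. If $\Pi_t(q<v_2)\le1$, there is nothing to prove. Otherwise choose $s<t$ with $\Pi_s(q<v_2)=1$.

By Lemma 5(b), $P_s(v)\le e$ for $v\le v_2$. The function $A_sf$ is nondecreasing to the left of $v_2$. Admissibility, (5) and (2) now give
$$\frac12\le\Pi_s(-3\le q<v_2)\le|\Lambda_s|\int_{-3}^{v_2}zA_sf\,dv\le n|\Lambda_s|\int_I zA_sf\,dv\le en|\Lambda_t|\,\Lambda_s(I).$$

The cycles with $I\subset(q,p)$ and $T<s$ have mass at most $1$. Let $y$ be the mass of those with $s\le T<t$. Lemma 5(c) gives $|\Lambda_t|\ge e^y\Lambda_s(I)$, and (7) follows.

*Step 2: bases are short on average.* Put $N=1+g_t$ and $n=\lceil\sqrt N\,\rceil$. Since $\rho_t\ge\max(1,\varepsilon D(t))$, we have $\log(e+t)\le CN$. Hence, for $T<t$,
$$\frac r{\rho_T}\le\frac{p-q}{\varepsilon\eta(T)}\le CN^{1/10}(p-q).$$

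For a nonexceptional cycle with $p-q>18/n$, the interval $(q,p)$ contains two cells, and (7) applies to at least one of them. By Lemma 7(c), these cycles have total $\Pi_t$-mass at most $Cn\log(2N)$. Treating separately these cycles, those with $p-q\le18/n$ and the exceptional ones, we obtain
$$\Pi_t[(r/\rho_T)^{3/2}]\le CN^{3/20}\big(n\log(2N)+n^{-3/2}M_t\big)+\tfrac12\le CN^{3/4}.$$

*Step 3.* Since $\ell\le|\gamma|+2r$, we have $\ell^{3/2}\le1.0001\,|\gamma|^{3/2}+Cr^{3/2}$. Under $\Pi$, given the arch, $\gamma$ is sampled from $\mathcal G_T(q,p)$. By (D) and Lemma 7(b), the conditional mean of $(|\gamma|/\rho_T)^{3/2}$ is at most $1.484$. Thus
$$J_t\le0.99\,M_t+CN^{3/4}\le0.495\,g_t+CN^{3/4}\le0.496\,g_t+C.\qquad∎$$

## 5. The main estimate

### 5.1. A weight on words

For finite $t$ and $x\ge0$, let $s=\min(t,D^{-1}(x))$ and define
$$\Gamma_t(x)=1+(\varepsilon x)^{3/2}+\Pi_s[\ell^{3/2}],\qquad\varphi_t(x)=\Gamma_t(x)^{2/3}e^{-J_s}.$$
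Apply the chain rule for continuous monotone functions to $\log\varphi_t$. The terms involving $\Pi$ cancel, by the definition of $J$. Hence
$$\varphi_t(0)=1,\qquad(\log\varphi_t)'(x)=\varepsilon^{3/2}x^{1/2}/\Gamma_t(x).$$

This derivative lies in $[0,1/x]$, and $\varphi_t(1)\le2$. In particular $\varphi_t(ax)\le a\varphi_t(x)$ for $a\ge1$.

If $T\le t$ and $x\ge D(T)$, then $\Gamma_t(x)$ is at least both $(\varepsilon x)^{3/2}$ and $\rho_T^{3/2}$. So $\Gamma_t(x)\ge(\varepsilon x)^{1/2}\rho_T$, and the derivative is also at most $\varepsilon/\rho_T$. For such $x$ and any $b\ge0$,
$$\frac{\varphi_t(x+b)}{\varphi_t(x)}\le\exp\int_0^b\min\Big(\frac1y,\frac\varepsilon{\rho_T}\Big)dy\le1+\frac{3\varepsilon b}{\rho_T}. \tag{8}$$
For the last inequality, put $\xi=\varepsilon b/\rho_T$. The middle term equals $e^\xi$ if $\xi\le1$ and $e\xi$ otherwise.

For $w\in\mathcal E_t$ define
$$H(w)=\max\big(|w|+1,\,D(h(w))\big),\qquad F_t(w)=\varphi_t(H(w))^\sigma.$$

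Suppose that $w$ has height $T<t$, and that $\tilde w\in\mathcal E_t$ satisfies $|w|=|\tilde w|+b$ and $\Delta T\le|\tilde w|+1$ for some $b\ge0$ and $\Delta>0$. Then
$$F_t(w)\le F_t(\tilde w)\,\max\big(1,\eta(T)/\Delta\big)^\sigma\,(1+3\varepsilon b/\rho_T)^\sigma. \tag{9}$$
Indeed, $x=\max(|\tilde w|+1,D(T))$ satisfies $x\le H(\tilde w)\max(1,\eta(T)/\Delta)$ and $H(w)\le x+b$, so (8) applies.

For admissible $t$ and $T\le t$, Lemma 8 gives the lower bounds
$$\varphi_t(D(T))^\sigma=(\rho_Te^{-J_T})^\sigma\ge c\,\rho_T^{0.503},\qquad\varphi_t(x)^\sigma\ge c\,x^\sigma\rho_t^{-0.496}. \tag{10}$$
Since $\varphi_t(D(T))\le2\max(1,T)$, the first bound implies
$$\eta(T)\le C(1+g_T)^{-1/10}\qquad\text{for admissible }T. \tag{11}$$

### 5.2. Choice of the test velocity

**Lemma 9.** *There is $u\in[-3,-2]$ such that, for every admissible $t$,*
$$\Omega_t:=\Pi_t\Big[\max\Big(1,\frac{\eta(T)}{q-u}\Big)^\sigma\Big(1+\frac{3\varepsilon\ell}{\rho_T}\Big);\ q>u\Big]\le\Big(\frac12+5\varepsilon\Big)g_t+C.$$

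*Proof.* Let $\Pi'$ be the measure $(1+3\varepsilon\ell/\rho_T)\Pi$, restricted to admissible $T$. Using $x\le1+x^{3/2}$ and Lemmas 7 and 8, we have for admissible $t$
$$\Pi'(T<t)\le M_t+3\varepsilon\big(M_t+\tfrac32J_t\big)\le\big(\tfrac12+4\varepsilon\big)g_t+C.$$

Put $k_u=(\eta(T)/(q-u))^\sigma\,\mathbf 1\{0<q-u<\eta(T)\}$. Then $\int k_u\,du=\eta(T)/(1-\sigma)$. By (11),
$$\int_{-3}^{-2}\Pi'[k_u(1+g_T)^{-0.95}]\,du\le C\,\Pi'[(1+g_T)^{-1.05}]\le C.$$
The last bound follows by summing over dyadic ranges of $1+g_T$.

Choose $u$ at which the integrand is at most $C$. Then $\Pi'[k_u;\,T<t]\le C(1+g_t)^{0.95}\le\varepsilon g_t+C$. Finally, $\Omega_t\le\Pi'[1+k_u;\,T<t]$. ∎

Fix this $u$, which may depend on $\nu$ and $z$, and set
$$\Phi_t=\int_{\mathcal A_t(u)}F_t\,dm.$$
We have $\Phi_0\le2$. The function $\Phi$ is finite and continuous by dominated convergence, since $F_t(w)\le2(|w|+1+t)$ and $z<1$.

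### 5.3. The bootstrap

For $K\ge2$ and admissible $t$, consider the hypothesis
$$\Phi_s\le K\rho_s^{0.501}\quad\text{for all }s\le t. \tag{12}$$
The constants $c,C$ below do not depend on $K$.

**Lemma 10.** *If $t$ is admissible and (12) holds, then:*

*(a) $A_t(u)\le CK$;*

*(b) $\Pi_t[\langle q-v\rangle^\sigma(1+3\varepsilon\ell/\rho_T)^\sigma;\ q\le u]\le CK\delta$ for every $v$;*

*(c) $\Pi_t[1+(r/\rho_T)^{3/2};\ q<-3,\ |p|\le|q|]\le CK\delta$.*

*Proof.* For $j\ge1$ let $I_j=\{T<t:\ j-1\le g_T<j\}$. When $I_j$ is nonempty, let $t_j=\sup I_j$. Then $\Phi_{t_j}\le Ke^{0.501j}$.

(a) By (10), a word with height in $I_j$ has $F_{t_j}\ge ce^{0.503j}$. Such words therefore contribute at most $CKe^{-0.002j}$ to $A_t(u)$. Sum over $j$.

For the other parts, associate with a cycle $\omega$ having $T\in I_j$ the number
$$Y=e^{-0.503j}F_{t_j}(\omega^*).$$
By Lemma 6(b), $r\le H(\omega^*)$ and $D(T)\le T\le\langle p-q\rangle H(\omega^*)$. The two bounds in (10) then give
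$$1\le CY\langle p-q\rangle,\qquad(r/\rho_T)^\sigma\le CY. \tag{13}$$

For $0<\alpha\le1$, Hölder's inequality and (a) give $\int_{\mathcal A_{t_j}(u)}F_{t_j}^\alpha\,dm\le CKe^{0.501\alpha j}$. Apply (5) at time $t_j$, using $\mathcal A_{t_j}(q)\subset\mathcal A_{t_j}(u)$ for $q\le u$ and $|\Lambda_{t_j}|\le j+4$. Summing over $j$ gives
$$\Pi_t[\psi(p,q)Y^\alpha;\ q\le u]\le CK\Big(\sum_{j\ge1}je^{-0.002\alpha j}\Big)\sup_p\int_{q\le u}\psi(p,q)\,\nu(dq). \tag{14}$$
We only use $\alpha=1$ and $\alpha=0.0005$, so the sum is an absolute constant.

(b) First average over $\gamma$, using $\ell\le|\gamma|+2r$, (D) and Lemma 7(b). It then suffices to bound
$$\Pi_t\big[\langle q-v\rangle^\sigma\big(1+(r/\rho_T)^\sigma\big);\ q\le u\big].$$
For the term containing $r$, use (13), then (14) with $\alpha=1$, then (6).

For the other term take $\alpha=0.0005$. By (13),
$$\langle q-v\rangle^\sigma\le CY^\alpha\langle q-v\rangle^\sigma\langle p-q\rangle^\alpha\le CY^\alpha\big(\langle q-v\rangle^{0.9995}+\langle p-q\rangle^{0.9995}\big).$$
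Again (14) and (6) give the bound $CK\delta$.

(c) The term $1$ is covered by (b). If $|p|\le|q|$ and $T\in I_j$, then
$$r/\rho_T\le2|q|/(\varepsilon\eta(T))\le Cj^{1/10}|q|,$$
as in Step 2 of Lemma 8. Together with (13), this gives $(r/\rho_T)^{3/2}\le Cj\,Y|q|^{0.501}$. The extra factor $j$ does not affect the convergence of the sum in (14). Finally, $\int_{q\le u}|q|^{0.501}\nu(dq)\le\delta$ by (1). ∎

**Lemma 11.** *There are absolute constants $K_0\ge2$ and $c_0>0$ with the following property. If $t$ is admissible, (12) holds and $K\delta\le c_0$, then $\Phi_t\le K_0\rho_t^{0.501}$.*

*Proof.* For $s\le t$ and $v\le u$ put
$$\Psi(s,v)=\int_{\mathcal A_s(v)}F_t\,dm\le\Phi_t.$$
The empty word contributes at most $2$. We split the other words according to the velocity $q$ in (4).

*Case $q>v$.* Use the injection $w\mapsto(\omega,w^-)$ and Lemma 6(a). Apply (9) with $\tilde w=w^-$, $\Delta=q-v$ and $b=\ell$. If $q>u$, then $q-v\ge q-u$, so these words contribute at most $\int_0^s\Psi(s',v)\,d\Omega_{s'}$. By Lemma 10(b), the words with $v<q\le u$ contribute at most $CK\delta\,\Psi(s,v)$.

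*Case $q\le v$.* Use the injection of Lemma 6(b). Inequality (9) with $\tilde w=w^*$ and $\Delta=p-q$ gives
$$F_t(w)\le F_t(w^*)\,\langle p-q\rangle^\sigma\Big(1+\frac{3\varepsilon(|\gamma'|+|w''|+2)}{\rho_T}\Big).$$
Fix $(w^*,p,q)$, and hence $T$. Integrate the last factor over $\gamma'\in\mathcal G_T(p,p)$ and $w''\in\mathcal A_T(v)$. By (D) and Lemma 7(b), the result is at most $CG_t(p,p)A_t(u)$.

Since $w^*\in\mathcal A_s(q)$, Lemma 10(a) shows that these words contribute at most $\int_{q\le v}\Psi(s,q)\,\Theta(dq)$, where
$$\Theta(dq)=CK\Big(\int\langle p-q\rangle^\sigma\Lambda_t(dp)\Big)\mathbf 1_{\{q\le u\}}\,\nu(dq).$$
By (6) and Lemma 7(c), the total mass of $\Theta$ is at most $CK\delta(g_t+4)$.

Choose $c_0$ so that both factors $CK\delta$ above are at most $\varepsilon^2$. Then
$$\Psi(s,v)\le2+\int_0^s\Psi(s',v)\,d\Omega_{s'}+\varepsilon\Psi(s,v)+\int_{q\le v}\Psi(s,q)\,\Theta(dq). \tag{15}$$

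Put
$$W(s,v)=\exp\Big(\frac{\Omega_s}{1-3\varepsilon}+\frac{\Theta((-\infty,v])}{\varepsilon}\Big),\qquad Q=\sup_{s\le t,\ v\le u}\frac{\Psi(s,v)}{W(s,v)}<\infty.$$
The function $\Omega$ is continuous and $\Theta$ has no atoms. So the two integrals in (15) are at most $(1-3\varepsilon)QW(s,v)$ and $\varepsilon QW(s,v)$ respectively. This gives $Q\le2+(1-\varepsilon)Q$, that is, $Q\le2/\varepsilon$. By Lemma 9,
$$\log\Phi_t\le\log\frac2\varepsilon+\frac{(\frac12+5\varepsilon)g_t+C}{1-3\varepsilon}+\varepsilon(g_t+4)\le0.501\,g_t+C.$$
The last constant does not depend on $K$. ∎

**Proposition 12.** *If $\delta$ is a sufficiently small absolute constant, then for every $z\in(0,1)$*
$$A(-3)\le C,\qquad B(3)\le C,\qquad\Pi(q<-3)\le1/2.$$

*Proof.* Take $K=2K_0$ and $\delta\le c_0/K$. The continuous function $\Phi_t/\rho_t^{0.501}$ starts below $K$. By Lemma 11, it cannot reach $K$ for the first time at an admissible time. Hence (12) holds at every admissible time.

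The same is true for the reflected law, with its own choice of $u$. An exceptional cycle satisfies either $q<-3$ and $|p|\le|q|$, or the reflected condition. So Lemma 10(c) gives $X_t\le C\delta$ at every admissible time. For small $\delta$ this is at most $1/4$. By continuity of $X$, every finite time is admissible.

Now let $t\to\infty$ in $X_t\le1/2$ and in $A_t(-3)\le A_t(u)\le C$. The bound on $B(3)$ follows by reflection. ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** Since $G(v,v)\le\min(A(v),B(v))$, Proposition 12 gives $\Lambda(\{|v|>3\})\le C\delta$ for every $z<1$. We take $\delta$ so small that this is at most $1/2$.

(a) By Proposition 4, the expectations in question have generating function $\Lambda(\{|v|>3\})/(1-z)$. They are therefore the partial sums of the coefficients of $\Lambda(\{|v|>3\})$. These coefficients are nonnegative and sum to at most $1/2$.

(b) Particle $0$ with velocity $v$ survives exactly when the system on $\{1,2,\dots\}$ avoids $L(0,v)$.

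*Survival.* By Lemma 5(b) and Proposition 12, $P(-3)\le e^{1/2}$. So (3) gives
$$(1-z)\sum_n\theta_n(-3)z^n\ge1/e\qquad\text{for all }z<1.$$
Hence $\limsup_n\theta_n(-3)\ge1/e$. If the infinite system touches $L(0,-3)$, then so do all sufficiently large truncations. Fatou's lemma gives $\theta(-3)\ge1/e$.

*Extinction.* Letting $z\uparrow1$ in the first equality of (3) gives $\sum_n\theta_n(3)<\infty$. By the Borel–Cantelli lemma, almost surely only finitely many truncations avoid $L(0,3)$.

Call $n$ *closed* if $\{1,\dots,n\}$ is a union of colliding pairs and survivors of the infinite system on $\{1,2,\dots\}$. The index $0$ is closed. If $n$ is closed and particle $n+1$ survives, then $n+1$ is closed. If instead particle $n+1$ collides with particle $n'$, then $n'$ is closed. So there are infinitely many closed indices.

If the infinite system avoids $L(0,3)$, then so does its truncation at every closed index. This has probability zero, so $\theta(3)=0$. ∎

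**Proof of Corollary 2.** Suppose the speed $s$ has a log-concave density $\phi$. The density of the velocity at the point $1/s$ is $s^2\phi(s)$. This is log-concave in $s$, so the velocity density is unimodal. Velocities are positive, so (W) holds.

(a) Since $\phi$ is bounded, $\mathbb E s^{-2/3}<\infty$. Hence the law of $1/(Us)$ satisfies (1) for large $U$. By Theorem 1, a first bullet of speed at most $1/(3U)$ is annihilated almost surely. For uniform speeds one can take $U=3/\delta$, which gives $s_c\ge\delta/9$.

(b) Both families are log-concave, and $1/s\to2$ in probability as $k\to\infty$. Their densities are uniformly bounded on $(0,1/4)$, so $\mathbb Es^{-5/6}$ is bounded in $k$. By uniform integrability, for each fixed $a\in(0,2/3)$ the law of $(1/s-2)/a$ satisfies (1) for large $k$. Theorem 1 then gives
$$\frac1{2+3a}\le s_c\le\frac1{2-3a}.$$
Since $a$ is arbitrary, $s_c\to1/2$.

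(c) After rescaling, Theorem 1 gives $\theta(-3U)>0$ and $\theta(3U)=0$ for some finite $U$. The claim follows from the monotonicity of $\theta$. ∎
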